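\documentclass[]{article}
\usepackage[]{amsmath, amsthm, amsfonts}

\newcommand {\C} {{\mathbb C}}
\newcommand {\Z} {{\mathbb Z}}
\newcommand {\Q} {{\mathbb Q}}
\newcommand {\PP} {{\mathbb P}}
\newcommand {\T} {{\mathcal T}}
\newcommand {\tB} {{\tilde B}}
\newcommand {\tS} {{\tilde S}}
\newcommand {\re} {\operatorname{Re}}
\newcommand {\dist} {\operatorname{dist}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}

\title{Families of curves over abelian coverings of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper is concerned with the geometric Shafarevich conjecture over an
infinite tower of function fields. Let $B$ be a compact Riemann surface of
genus at least two, and $S\subset B$ a finite set. By the theorem of Parshin
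\cite{P} and Arakelov \cite{A}, there are only finitely many nonisotrivial
smooth families of curves of a given genus $g\ge 2$ over $B-S$.
The question of which of the classical finiteness theorems survive in an
infinite abelian extension goes back to Mazur \cite{Ma} and to Zarhin and
Parshin \cite{ZP}. Siksek and Visser \cite{SV} have shown that Shafarevich's
finiteness fails over the cyclotomic $\Z_l$-extensions of $\Q$. On the
geometric side, Silverman \cite{Si} raised the problem for ranks in
unramified abelian towers. The recent preprint \cite{MW} studies
Mordell--Weil groups over such towers, and extends the Mordell theorem of
Manin and Grauert to them. These results count points on a fixed variety, and
we know of no earlier result which counts the curves themselves.

Let $H$ be the maximal unramified abelian extension of $\C(B)$, and consider
the condition
\begin{quote}
$(*)$\quad $S$ contains no fiber of a nonconstant map from $B$ to an elliptic curve.
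\end{quote}
It holds if $S$ is empty, and it holds for every $S$ if the Jacobian of $B$
has no elliptic factor. Our main conclusion is that, under $(*)$, the
Shafarevich conjecture with level structure is true over $H$. That is, for
$g\ge 2$ and $m\ge 3$, there are only finitely many nonisotrivial curves of
genus $g$ over $H$ with good reduction outside $S$ and a level $m$ structure.
There is a corresponding statement for pointed curves, and in that generality
$(*)$ is necessary as well as sufficient. We in fact prove a transcendental
statement. On the universal abelian covering $\tB$ of $B$, punctured over
$S$, there are only finitely many nonconstant \emph{holomorphic} families
with level structure, and all of them come from one finite covering. This may
be viewed as a Picard theorem to accompany the Liouville theorem of Lyons and
Sullivan \cite{LS}. It is false for metabelian coverings, which can carry
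nonconstant bounded holomorphic functions \cite{LZ}.

The first section is function theory. We show that a bounded holomorphic
function on a large piece of $\tB$ extends, up to a Gaussian error, to the
corresponding piece of the universal cover of the Jacobian. For functions of
polynomial growth, results of this kind are due to Demailly \cite{D},
Avellaneda and Lin \cite{AL}, and Kuchment and Pinchover \cite{KP}; there is
an algebraic counterpart in the work of Jiang and Pareschi \cite{JP}.
The second section contains the main step: nonconstant maps from $\tB$ to a
hyperbolic variety cannot converge to a constant. Rescaling in the manner of
Zalcman \cite{Z} and Brody \cite{Br} shows that a map which varies slowly on
a half space is very nearly a function of a single abelian integral, and a
Phragm\'en--Lindel\"of argument shows that it is exactly one. The third
section deduces finiteness for compact negatively curved targets. The fourth
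treats the moduli spaces of curves, where one must also keep the maps away
from the boundary.

The division of the proof into compactness and rigidity is the usual one;
compare Imayoshi and Shiga \cite{IS}. The difference is that a map from $\tB$
has no degree to keep it from degenerating. The level structure is a real
restriction here, since $H$ has infinitely many extensions of bounded degree
unramified outside $S$. We do not know whether, under $(*)$, the curves without
level structure fall into finitely many geometric isomorphism classes.

\section{Preliminaries on abelian coverings}

Let $q\ge 2$ be the genus of $B$, and $\Gamma=H_1(B,\Z)$ the deck group of
$\tB$. Let $\tS$ be the preimage of $S$, and put $\tB^o=\tB-\tS$. Integrating
an orthonormal basis $\omega_1,\ldots,\omega_q$ of holomorphic one forms gives
a proper map $z:\tB\to\C^q$. It identifies $\Gamma$ with a lattice, so that
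$z(\gamma x)=z(x)+\gamma$. We write $\tB(E)=z^{-1}(E)$. Fix a conformal metric
on $B$ whose area form $\mu$ has total mass equal to the covolume of $\Gamma$.
The letters $c$ and $C$ denote positive constants which may change from line
to line. Since $B$ is compact, we have:

(1) Any two points $x,x'\in\tB$ are joined by a path of length at most
$C(1+|z(x)-z(x')|)$, whose image stays within $C$ of the segment
$[z(x),z(x')]$.

If $\ell$ is a linear form of norm one on $\C^q$, we also write $\ell$ for
$\ell\circ z$. A \emph{half space} in $\tB$ is a set of the form
$\{\re\ell>const\}$. The flat metric $|d\ell|$ is complete, and its cone
points are uniformly separated. So segments in $\C$ can be lifted to $\tB$,
and we obtain:

(2) For every $a\in\C^q$, there is an $x$ with $\ell(x)=\ell(a)$ and
$|z(x)-a|\le C$.

(3) There is an $r_0>0$ such that each component of the preimage under $\ell$
of a disk of radius $2r_0$ is a disk of bounded diameter, which $\ell$ maps
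properly onto the given one.

\begin{lemma}\label{lemma:homog}
Let $R_n\to\infty$, and let $u_n$ be holomorphic functions on $\tB$ which are
uniformly bounded on $\tB(R_nK)$ for each compact $K$. After passing to a
subsequence, there is an entire function $U$ such that $u_n-U(z/R_n)\to 0$
uniformly on each $\tB(R_nK)$.
\end{lemma}

\begin{proof}
A covering of a compact manifold with deck group of polynomial growth
satisfies the scale invariant Harnack inequality, and hence the scale
invariant H\"older estimate, for harmonic functions \cite[chap. 5]{SC}. This
gives a continuous limit $U$. If $\chi$ is a test function on $\C^q$, then
Stokes' theorem applied to $u_n\chi(z/R_n)\omega_j$ gives
$$\sum_k\int u_n\,\frac{\partial\chi}{\partial\bar z_k}(z/R_n)\;
\bar\omega_k\wedge\omega_j=0.$$
Divide by $R_n^{2q}$ and pass to the limit. By orthonormality, we get
$\int U\,\partial\chi/\partial\bar z_j=0$. So $U$ is holomorphic.
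\end{proof}

For a function or form $u$ on $\tB$ or on $\C^q$, put
$\|u\|_{\epsilon,a}=\sup|u|\,e^{-\epsilon|z-a|^2/2}$.

\begin{lemma}\label{lemma:fock}
The following hold for all sufficiently small $\epsilon>0$.

(A) If $F$ is entire and $\|F\|_{\epsilon,a}<\infty$, then
$\|F\|_{\epsilon,a}\le 2\|F\circ z\|_{\epsilon,a}$.

(B) There is a $C$ such that, for every smooth $u$ on $\tB$ with
$\|u\|_{\epsilon,0}<\infty$, there is an entire $F$ with
$\|F\|_{\epsilon,0}<\infty$ and
$\|u-F\circ z\|_{\epsilon,0}\le C\|\bar\partial u\|_{\epsilon,0}$.
\end{lemma}

\begin{proof}
By Cauchy's estimate, $|F|e^{-\epsilon|z-a|^2/2}$ is Lipschitz with constant
$C\sqrt\epsilon\,\|F\|_{\epsilon,a}$. Every point of $\C^q$ is within a
bounded distance of $z(\tB)$, so (A) follows.

For (B) we drop the subscripts. Define an entire function by
$$Pu(w)=(\epsilon/\pi)^q\int_{\tB}
e^{\epsilon\langle w,z\rangle-\epsilon|z|^2}u\,d\mu .$$
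Then $\|Pu\|\le C\|u\|$. The operators
$u\mapsto (u\circ\gamma)\,e^{-\epsilon\langle z,\gamma\rangle-\epsilon|\gamma|^2/2}$,
for $\gamma\in\Gamma$, are isometries which commute with $P$ and
$\bar\partial$. They allow us to move a point where a norm is nearly attained
into a fixed compact set.

We claim that $\|u-Pu\circ z\|\le\frac14\|u\|$ for holomorphic $u$ and small
$\epsilon$. If not, there are $\epsilon_n\to 0$ and $u_n$ of norm one which
violate this at points $x_n$ of a compact set. Let $U$ be the limit given by
lemma \ref{lemma:homog} with $R_n=\epsilon_n^{-1/2}$. Then $u_n(x_n)\to U(0)$.
Also $Pu_n(z(x_n))\to\pi^{-q}\int Ue^{-|w|^2}=U(0)$ by dominated convergence.
This is a contradiction.

Now fix $\epsilon$. For smooth $u$, we have
$$\|u-Pu\circ z\|\le\tfrac12\|u\|+C\|\bar\partial u\|.$$
Otherwise there are $u_n$ of norm one, with $\|\bar\partial u_n\|\to0$, for
which the weighted difference exceeds $\frac12$ at points of a compact set. A
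subsequence converges locally uniformly to a holomorphic function which
violates the claim.

Finally, put $u_0=u$ and $u_{k+1}=u_k-Pu_k\circ z$. Then
$\bar\partial u_k=\bar\partial u$, and so
$\|u_k\|\le2^{-k}\|u\|+2C\|\bar\partial u\|$. We have $u-u_k=F_k\circ z$ with
$F_k$ entire, and $\|F_k\|$ is bounded by (A). Take $F$ to be a limit of the
$F_k$.
\end{proof}

\begin{prop}\label{prop:ext}
There are constants $c,C$ with the following property. Let $t\ge C$, and let
$E\subset\C^q$ be a convex open set of diameter at most $e^{ct^2}$. Let $\phi$
be holomorphic, with $|\phi|\le1$, on the preimage of the $t$-neighborhood of
$E$. Then there is a holomorphic function $F$ on $E$ such that $|F|\le C$, and
$|\phi-F\circ z|\le e^{-ct^2}$ on $\tB(E)$.
\end{prop}

\begin{proof}
Fix $\epsilon$ so that lemma \ref{lemma:fock} holds for $\epsilon$ and
$2\epsilon$. For $a\in\Gamma$ within $t/2$ of $E$, multiply $\phi$ by a cutoff
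function to obtain $u_a$, equal to $\phi$ for $|z-a|\le t/4$ and supported in
$|z-a|<t/2$. Part (B) gives an entire $F_a$ with
$$|u_a-F_a\circ z|\le C\exp(\epsilon|z-a|^2/2-\epsilon t^2/32).$$
Apply part (A) with $2\epsilon$ and center $w$, and note that
$|z-a|^2/2-|z-w|^2\le|w-a|^2$. We find that $|F_a(w)|\le3$ for $|w-a|\le t/10$.
If also $|w-b|\le t/10$, then $u_a=u_b$ for $|z-w|\le t/8$, and the same
argument gives $|F_a(w)-F_b(w)|\le Ce^{-c't^2}$.

Patch the $F_a$ by a $\Gamma$-invariant partition of unity. On the
$1$-neighborhood of $E$, the result $F_0$ is bounded, and both
$\bar\partial F_0$ and $\phi-F_0\circ z$ are $O(e^{-c't^2})$. By H\"ormander's
$L^2$ estimate on a bounded convex domain, followed by the interior estimate,
the equation $\bar\partial v=\bar\partial F_0$ has a solution with
$|v|\le C(1+\operatorname{diam}E)^{q+1}e^{-c't^2}$ on $E$. Take $F=F_0-v$ and
$c$ small.
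\end{proof}

In particular, if $|\phi|\le 1$ over the ball of large radius $t$ about
$z(x)$, then $|d\phi(x)|\le C/t$. From here until theorem \ref{thm:main}, we
assume $(*)$.

\begin{lemma}\label{lemma:poly}
Every nonconstant polynomial on $\C^q$ has a zero on $z(\tB^o)$. In particular
$\ell(\tB^o)=\C$ for all $\ell$.
\end{lemma}

\begin{proof}
The set $\C-\ell(\tB^o)$ is closed and invariant under $\ell(\Gamma)$, and it
is countable by (2). If it is nonempty, the closure of $\ell(\Gamma)$ is
countable, so that $\ell(\Gamma)$ is a lattice. Then $S$ contains a fiber of
$B\to\C/\ell(\Gamma)$, contrary to $(*)$. This proves the lemma for
polynomials in one linear form.

Suppose the lemma is false. Choose a counterexample $p$ for which
$V=\{v\,|\,\partial_vp=0\}$ has the largest dimension. Then $V$ has codimension
at least two. So the zero set of $p$ contains an algebraic curve lying in a
complement of $V$. Write a branch of this curve at infinity as a Puiseux series
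$a(s)=sv+o(s)$, with $v\notin V$. As $s\to+\infty$, the polynomials
$p(\cdot+a(s))$ converge up to scalars to some $p'\neq0$ with $p'(0)=0$. Since
$a(s+h)-a(s)\to hv$, the polynomial $p'(\cdot+hv)$ is proportional to $p'$, and
hence equal to it. Thus $p'$ is nonconstant and invariant under $V+\C v$.

Choose $s_n\to\infty$ with $a(s_n)=\gamma_n+b_n$, $\gamma_n\in\Gamma$ and
$b_n\to b$. Then $p'(z-b)$ is a limit of multiples of $p(z+\gamma_n)$. It is
not identically zero on $\tB$, because $\Gamma$ is Zariski dense. By Hurwitz's
theorem it has no zero on $\tB^o$. This contradicts the choice of $p$.
\end{proof}

Call a sequence of complex affine maps $A_n$ of $\C^q$ \emph{moderate} if the
singular values of their linear parts lie in $[t_n,L_n]$, where
$t_n\to\infty$ and $\log L_n=o(t_n)$. Let $O$ be a ball. We say that functions
$\phi_n$ on $\tB(A_nO)$ have the \emph{rescaled limit} $\Phi$ if
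$\phi_n-\Phi\circ A_n^{-1}\circ z\to0$ uniformly on $\tB(A_nK)$ for every
compact $K\subset O$. We use the same language for maps.

\begin{lemma}\label{lemma:hurwitz}
Let $A_n$ be moderate, and let $\phi_n$ be uniformly bounded holomorphic
functions on $\tB(A_nO)$. Then a subsequence has a holomorphic rescaled limit
$\Phi$. If the $\phi_n$ have no zeros outside $\tS$, then $\Phi$ vanishes
either identically or nowhere.
\end{lemma}

\begin{proof}
On any smaller ball, proposition \ref{prop:ext} gives bounded $F_n$ with
$\phi_n=F_n\circ z+O(e^{-ct_n^2})$. We let $\Phi=\lim F_n\circ A_n$. Suppose
that $\Phi$ has a zero and is not identically zero. We will construct a
counterexample to lemma \ref{lemma:poly}. We pass to subsequences freely, and
write $t,L$ for $t_n,L_n$.

Choose a line through the zero on which $\Phi\not\equiv0$. Take unitary
coordinates $(y,T)\in\C^{q-1}\times\C$ centered at the image of the zero under
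$A_n$, with the image of the line as $T$-axis. There are $\eta>0$, $m\ge1$ and
radii $L'\in[\eta t,L]$ with the following property. For $|y|<\eta t$, we have
$|F_n|\ge\eta$ on $|T|=L'$, and $F_n(y,\cdot)$ has exactly $m$ zeros in
$|T|<L'$, all with $|T|<L'/2$. Let $Z(y)$ be the set of these zeros. Dividing
by the monic polynomial with these roots and using the minimum principle, we
see that
\begin{equation}\tag{4}
\sup_{|w-a|\le1}|F_n(w)|\ge cL^{-m}
\end{equation}
at each such zero $a$.

Choose $r\to\infty$ with $r\log L=o(t)$. Let $s(y)$ be the larger of $r$ and
the maximal Hausdorff distance from $Z(y)$ to $Z(y')$ for $|y'-y|\le r$.
Starting from $0$, move by at most $r$ whenever this more than doubles $s$.
The process stops after $O(\log L)$ steps, at a point $y_0=o(t)$. Put
$s=s(y_0)$. Then $Z(y)$ is within $3s$ of $Z(y_0)$ for $|y-y_0|\le2r$. If
$s=r$, let $T_0$ be any point of $Z(y_0)$. If $s>r$, there is a $y_1$ within
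$r$ of $y_0$, and a point $T_0$ in one of $Z(y_0),Z(y_1)$ at distance $s$ from
the other. In the coordinates $((y-y_0)/r,(T-T_0)/s)$, the zeros over the ball
of radius $2$ separate into a bounded group and a group tending to infinity.
The monic polynomial of the bounded group converges to a limit $Q_\infty$.

We claim that there is a zero $a_n$ of $F_n$ such that, on a ball of radius
$cr$ about $a_n$, $F_n$ has the same divisor as a function $Q_n=O(r^k)$ which
is a monic polynomial of fixed degree $k$ in one unitary coordinate. If $s=r$,
take the polynomial of the bounded group. If $s>r$, then $Q_\infty$ vanishes
at exactly one of the limits of $(y_0,T_0)$ and $(y_1,T_0)$. So it has an
isolated zero on the line joining them, and we take the Weierstrass polynomial
in the direction of this line. It is defined out to distance $cr$ in every
direction because $s\ge r$.

The terms of degree $j$ in the Taylor series of $Q_n$ at $a_n$ are
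$O(C^jr^{k-j})$, and one coefficient of degree $k$ is $1$. So suitable
multiples $p_n$ of $Q_n(a_n+\cdot)$ converge locally uniformly to a nonzero
polynomial $p$ with $p(0)=0$. Write $F_n(a_n+\cdot)=v_np_n$. On any fixed
ball, $v_n$ is bounded and has no zeros. By (4) and Harnack's inequality,
$|v_n|\ge L^{-C}$ there. Put $a_n=\gamma_n+b_n$ with $\gamma_n\in\Gamma$ and
$b_n\to b$. Since $L^Ce^{-ct^2}\to0$, we get
$$(\phi_n\circ\gamma_n)/v_n(z-b_n)\to p(z-b)$$
locally uniformly on $\tB$. By Hurwitz's theorem, $p(z-b)$ has no zero on
$\tB^o$. This is the desired contradiction.
\end{proof}

We end with two facts about half spaces. The first is proved by the argument
with which Boyle and Lind \cite{BL} produce nonexpansive directions.

\begin{lemma}\label{lemma:touch}
Let $\Gamma$ act on a compact metric space $\Omega$. Let $\Omega'$ be a closed
invariant subset which is not open, and $U$ an open neighborhood of $\Omega'$.
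Then there are $f\in\Omega-\Omega'$ and $\ell$ such that $\gamma f\in\bar U$
whenever $\re\ell(\gamma)>0$.
\end{lemma}

\begin{proof}
Let $f_n\notin\Omega'$ converge to a point of $\Omega'$. We are done if the
orbit of some $f_n$ lies in $U$. Otherwise, let $\gamma_n$ be a shortest
element with $\gamma_nf_n\notin U$. Then $|\gamma_n|\to\infty$. We may assume
that $\gamma_nf_n\to f\notin U$ and $-\gamma_n/|\gamma_n|\to e$. If
$\re\langle\gamma,e\rangle>0$, then $|\gamma+\gamma_n|<|\gamma_n|$ for large
$n$, and so $\gamma f\in\bar U$.
\end{proof}

\begin{lemma}\label{lemma:half}
Let $u$ be subharmonic and bounded above on a half space of $\tB$. Suppose
that $\Delta u\ge\nu$, where $\nu$ is a positive measure which has mass at
least $c$ on every ball of some fixed radius in the half space. Then
$u=-\infty$ on a smaller half space.
\end{lemma}

\begin{proof}
Write the half space as $\{t>0\}$, with $t=\re\ell-const$. Apply the Riesz
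decomposition on the translates of one large relatively compact domain. Since
$t$ is harmonic, we get constants $c',C'$ such that, for every $a$,
$$(u+at)(x)\le\sup\{(u+at)(x')\ |\ |t(x')-t(x)|\le C'\}-c'$$
whenever $t(x)>C'$. If $M_a=\sup(u+at)<\infty$, it follows that
$u+at\le M_a-kc'$ for $t>kC'$. So $M_{a+c'/C'}<\infty$. Therefore $M_a<\infty$
for all $a\ge0$. The same inequality shows that $M_a$ is the supremum over
$t\le C'$. Hence $u+at\le\sup u+aC'$. Now let $a\to\infty$.
\end{proof}

\section{Maps to hyperbolic varieties}

\begin{defn}
A hyperbolic stratification of a projective variety $Y\subseteq\PP^N$ is a
finite partition into locally closed subvarieties such that

(a) every holomorphic map from $\C$ to a stratum is constant, and

(b) near any point there are holomorphic functions $s_1,\ldots,s_r$ such that
the set $\{i\,|\,s_i(y)=0\}$ determines the stratum of $y$, and is locally
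constant along each stratum.

A holomorphic map $f:\tB\to Y$ is admissible if $f(\tB^o)$ lies in one stratum.
\end{defn}

Fix such a $Y$. Let $\Omega$ be the space of admissible maps, with the
topology of locally uniform convergence. $\Gamma$ acts on it by
$\gamma f=f\circ\gamma$. We use the distance
$\dist([v],[v'])=|v\wedge v'|/|v||v'|$ on $Y$. There is an $\epsilon_Y>0$ such
that every subset of diameter less than $\epsilon_Y$ lies well inside a
neighborhood as in (b), on which the $s_i$ and a system of affine coordinates
are bounded.

\begin{lemma}\label{lemma:compact}
$\Omega$ is compact.
\end{lemma}

\begin{proof}
A limit of admissible maps is admissible, by Hurwitz's theorem applied to the
$s_i$. Suppose that the derivatives are unbounded. Then Brody's
reparametrization in a coordinate disk gives a nonconstant limit $h:\C\to Y$.
At most one point of $\tS$ survives in the limit. So, again by Hurwitz's
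theorem, $h$ maps the complement of a point into one stratum. Composing with
the exponential map contradicts (a).
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $A_n$ be moderate, $O$ a ball, and $f_n\in\Omega$. If the sets
$f_n(\tB(A_nO))$ have diameter less than $\epsilon_Y$, then a subsequence has
a rescaled limit which maps $O$ holomorphically into one stratum.
\end{lemma}

\begin{proof}
Let $O'$ be a relatively compact ball in $O$. By (1), $\tB(A_nO')$ lies in one
component of $\tB(A_nO)$ for large $n$. On that component, each $s_i\circ f_n$
is either identically zero or has no zeros outside $\tS$. Now apply lemma
\ref{lemma:hurwitz} to the coordinates of $f_n$ and to the $s_i\circ f_n$.
\end{proof}

\begin{lemma}\label{lemma:decay}
There are $\delta,C>0$ such that, if $f\in\Omega$ satisfies $|df|\le\delta$
over the ball of radius $R$ about $z(x)$, then $|df(x)|\le C/R$.
\end{lemma}

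\begin{proof}
Otherwise, take counterexamples $f_n$ with $\delta=1/n$ and $C=n$, and let
$x_n$ maximize $(R-|z-z(x)|)\,|df_n|$. Then $t_n=1/|df_n(x_n)|\ge n$, and
$|df_n|\le2/t_n$ over the ball of radius $nt_n/2$ about $z(x_n)$. Put
$A_n(w)=z(x_n)+t_nw$. By (1) and the previous lemma, a subsequence has a
rescaled limit on all of $\C^q$, with values in one stratum. It is constant.
Hence the oscillation of $f_n$ over the ball of radius $t_n$ tends to zero.
The remark after proposition \ref{prop:ext} now gives $t_n|df_n(x_n)|\to0$,
which is absurd.
\end{proof}

For the next two lemmas, fix $f\in\Omega$ with $|df|\le\delta$ on a half space
$\{\re\ell>const\}$. By lemma \ref{lemma:decay}, $|df|\le C/\re\ell$ wherever
$\re\ell$ is large. We measure the variation of $f$ along the fibers of $\ell$
by
$$D(w,\rho)=\sup\{\dist(f(x),f(x'))\ |\
\ell(x)=\ell(x')=w,\ |z(x)-z(x')|\le\rho\}.$$
Say that $\kappa>0$ is a \emph{rate} if $D(w,\rho)\le(1+\rho)e^{-\kappa\re w}$
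for all $\rho$, as soon as $\re w$ is large enough.

\begin{lemma}\label{lemma:rate}
There exists a rate.
\end{lemma}

\begin{proof}
Put $\beta(w)=\sup_\rho D(w,\rho)/(1+\rho)$. By (1), $\beta(w)\le C/\re w$.
Suppose there is no rate. Then there are $w_n$ such that
$t_n=\re w_n\to\infty$, and $L_n=1/\beta(w_n)$ satisfies $L_n\ge ct_n$ and
$\log L_n=o(t_n)$. Choose $x_n,x_n'$ over $w_n$ with
$$\dist(f(x_n),f(x_n'))\ge(1+\rho_n)/2L_n,\qquad
\rho_n=|z(x_n)-z(x_n')|.$$
Note that $\rho_n\le2L_n$. Let $A_n$ send $0$ to $z(x_n)$, and dilate
$\ker\ell$ by $L_n$ and its orthogonal complement by $t_n$. This sequence is
moderate. By (1), (2) and the definition of $\beta$, lemma \ref{lemma:limit}
applies on a small ball about any point of $\ker\ell$. We obtain a rescaled
limit on a neighborhood of $\ker\ell$, with values in one stratum. It is
constant on $\ker\ell$.

It follows that $\rho_n/L_n\to0$. Near $x_n$ we have, in coordinates,
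$f=F_n\circ z+O(e^{-ct_n^2})$, where $F_n\circ A_n$ converges to the rescaled
limit. The derivatives of $F_n\circ A_n$ along $\ker\ell$ tend to zero on
$\ker\ell$. Therefore
$$\dist(f(x_n),f(x_n'))=o(\rho_n/L_n)+O(e^{-ct_n^2})=o((1+\rho_n)/L_n),$$
which is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:pl}
There are $t_1,K$ such that, for every rate $\kappa$,
$$D(w,\rho)\le t^Ke^{-\kappa(t-t_1)/2}$$
for all $\rho$ and all $w$ with $t=\re w\ge t_1$.
\end{lemma}

\begin{proof}
Let $x,x'$ lie over $w$. Let $W\ni x$ and $W'\ni x'$ be the components over
the disk of radius $2r_0$ about $w$, as in (3). Lift $f$ on $W$ and $W'$ to
holomorphic maps $h,h'$ into $\C^{N+1}-0$. Then
\begin{equation}\tag{5}
w'\mapsto\max\{\log|h(y)\wedge h'(y')|\ \ |\ \
y\in W,\ y'\in W',\ \ell(y)=\ell(y')=w'\}
\end{equation}
is subharmonic or identically $-\infty$. For large $t$, we may take $h(x)$ to
be a unit vector and $h-h(x)$ orthogonal to it. Then $\log|h|=O(t^{-2})$, and
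likewise for $h'$. The mean value inequality on the circle of radius $r_0$
shows that $\log D(w,\rho)$ is at most $Ct^{-2}$ plus the mean of any
continuous majorant of $\log D(\cdot,\rho+C)$ on that circle.

Let $R$ be large, and put
$$V(t)=\sup\{\log D(w,\rho)-\rho/R^2\ |\ \re w=t,\ \rho\ge0\},\qquad
b(t)=\kappa(t-t_1)/2-K\log t.$$
Choose $t_1$ and $K$ large, independently of $\kappa$ and $R$, so that for
$t\ge t_1$ the mean of $b(t+r_0\cos\theta)$ exceeds $b(t)+(2C+1)t^{-2}$. Let $M$
be the supremum of $V+b$ on $[t_1-r_0,R+r_0]$. For $t_1\le t\le R$, the
previous paragraph gives $V(t)+b(t)\le M-R^{-2}$. So $M$ is the supremum over
the two end intervals of length $r_0$. On the lower one, $V\le0$ and $b\le0$.
On the upper one, $V(t)\le2\log R-\kappa t$, so that $V+b\le0$ when $R$ is
large. Thus $V\le-b$ throughout. Let $R\to\infty$.
\end{proof}

\begin{prop}\label{prop:slow}
If $f\in\Omega$ and $|df|\le\delta$ on a half space, then $f$ is constant.
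\end{prop}

\begin{proof}
By the last two lemmas, the diameter of $f(\ell^{-1}(w))$ tends to zero as
$t=\re w\to\infty$. Recall that $|df|\le C/\re\ell$. So for a small fixed
$\eta$ and large $t$, the image of the whole tube $\{|\ell-w|<2\eta t\}$ has
diameter less than $\epsilon_Y$. On this tube, $f$ is given by bounded
functions. For $x$ over $w$, apply proposition \ref{prop:ext} to the convex
set
$$\{|\ell-w|<1,\ |z-z(x)|<e^{c\eta^2t^2}/2\}.$$
Cauchy's estimate along $\ker\ell$ gives
$D(w,\rho)\le C(1+\rho)e^{-c\eta^2t^2}$. Thus every $\kappa$ is a rate, and
lemma \ref{lemma:pl} shows that $D(w,\rho)=0$ for $\re w>t_1$.

If $D$ vanishes for $\re w>t_0$, then it vanishes for $\re w>t_0-r_0$, because
the function (5) is then $-\infty$ on an open set. So $D$ vanishes
identically, and $f=F\circ\ell$ for a holomorphic map $F:\C\to Y$. By lemma
\ref{lemma:poly}, $F(\C)=f(\tB^o)$. This lies in one stratum, so $F$ is
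constant.
\end{proof}

\begin{thm}\label{thm:gap}
The nonconstant admissible maps form a compact subset of $\Omega$.
\end{thm}

\begin{proof}
We must show that the set of constant maps is open. If it is not, apply lemma
\ref{lemma:touch}, with $U$ the set of maps satisfying $|df|<\delta$ on a
compact fundamental set. We obtain a nonconstant admissible map with
$|df|\le\delta$ on a half space. This contradicts the proposition.
\end{proof}

\section{Negatively curved manifolds}

We call a K\"ahler manifold $\T$ \emph{negatively curved and convex} if its
sectional curvature is negative, its holomorphic sectional curvature is at
most $-c$, and any two points are joined by a unique geodesic, which is
minimizing and depends smoothly on its ends. Completeness is not required. The
following lemma is proved in the appendix.

\begin{lemma}\label{lemma:dist}
Let $f,f'$ be holomorphic maps from a disk to such a manifold, and let $d$ be
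the distance between them. Then $\log d$ is subharmonic or identically
$-\infty$. For each compact $K\subset\T$ there is a $c>0$ such that
$\Delta\log d\ge c|df|^2$ wherever $f\in K$ and $d<c$.
\end{lemma}

\begin{prop}\label{prop:rigid}
Suppose that a stratum $M$ of $Y$ is the quotient of a negatively curved and
convex $\T$ by a group of holomorphic isometries acting freely and properly
discontinuously. Let $\Omega_1\subseteq\Omega$ be a compact invariant set of
nonconstant maps with $f(\tB^o)\subseteq M$. Then $\Omega_1$ is finite.
\end{prop}

\begin{proof}
Remove small disjoint open disks about the points of $S$ from $B$, and let
$W\subseteq\tB$ be the preimage of what remains. By compactness and
invariance, the maps in $\Omega_1$ send $W$ into a fixed compact subset of
$M$. For the same reason, their energy on the part of $W$ in any ball of a
fixed large radius is at least some $c>0$.

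If $\Omega_1$ is infinite, the diagonal of $\Omega_1\times\Omega_1$ is not
open. Lemma \ref{lemma:touch} then gives $f\neq f'$ which are as close as we
like on the part of $W$ in a half space. Let $d$ be their distance there. The
boundary circle of a removed disk has close images under $f$ and $f'$. So on
the universal cover of the punctured disk, these maps have lifts to $\T$ which
are close along the boundary and have the same monodromy. The distance between
the lifts extends $d$ to the punctured disk. By the Ahlfors--Schwarz lemma,
$d=O(\log\log|\zeta|^{-1})$ in a coordinate $\zeta$ at the puncture. Therefore
$\log d$ extends subharmonically across the puncture, and it is bounded above
by the maximum principle.

By lemma \ref{lemma:dist}, $\log d$ now satisfies the hypotheses of lemma
\ref{lemma:half}. So $f=f'$ on an open set, and hence everywhere. This is a
contradiction.
\end{proof}

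\begin{thm}
Let $Y$ be a compact K\"ahler manifold of negative sectional curvature, for
instance a curve of genus at least two. Then there are only finitely many
nonconstant holomorphic maps $\tB\to Y$, and they all factor through one
finite covering of $B$.
\end{thm}

\begin{proof}
$Y$ is projective, since its canonical bundle is positive. Take $S$ empty and
$Y$ as the only stratum. Finiteness follows from theorem \ref{thm:gap} and
proposition \ref{prop:rigid}. A subgroup of finite index in $\Gamma$ acts
trivially on this finite set.
\end{proof}

\section{Moduli spaces of curves}

Let $\T$ be the Teichm\"uller space of a surface of genus $g$ with $n$
punctures, where $2g-2+n>0$. It is negatively curved and convex for the
Weil--Petersson metric \cite{W1,W2}. The \emph{pieces} of a multicurve are the
components of its complement, regarded as punctured surfaces.

\begin{defn}
A subgroup $\Lambda$ of finite index in the pure mapping class group is neat
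if the following holds for every multicurve $\sigma$, including the empty one.
Each element of the stabilizer $\Lambda_\sigma$ fixes every curve of $\sigma$
together with its sides, and acts on every piece either trivially or with
infinite order.
\end{defn}

For a closed surface, the level $m$ subgroup is neat when $m\ge3$
\cite[chap. 1]{Iv}. For $(g,n)=(0,4)$ the whole group is neat. If $Z$ is a
piece of $\sigma$, it is immediate from the definition that the image
$\Lambda_Z$ of $\Lambda_\sigma$ in the pure mapping class group of $Z$ is neat.

Fix a neat $\Lambda$, and put $M=\T/\Lambda$. We recall some standard facts;
see \cite{ACG,HV}. The quotient $Y$ of the augmented Teichm\"uller space by
$\Lambda$ is a normal projective variety, finite over the Deligne--Mumford
compactification. By neatness, the stabilizers of points consist of
multitwists, so $Y$ carries a family of stable curves. The smoothing
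parameters of the nodes are local holomorphic functions on $Y$. The stratum of
a multicurve has the product of the Teichm\"uller spaces of its pieces as an
unramified covering, and this product is a bounded domain. So we have a
hyperbolic stratification. By stable reduction for holomorphic families
\cite{Im}, every holomorphic map $\tB^o\to M$ extends to an admissible map.

For a multicurve $\sigma$, let $N_\sigma$ be the quotient by $\Lambda_\sigma$
of the part of the augmented space where the curves of $\sigma$ have length
less than a small constant. The map $N_\sigma\to Y$ is a local isomorphism.
The locus $Y_\sigma\subset N_\sigma$ where all these curves are pinched is
compact, and finite over $Y$. For each piece $Z$, it maps to the
compactification $Y_Z$ of $M_Z=\T(Z)/\Lambda_Z$. For $\alpha\in\sigma$, the
smoothing parameter of $\alpha$ defines a Cartier divisor
$D_\alpha\subset N_\sigma$, and
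$$O(-D_\alpha)|_{Y_\sigma}=\psi'\otimes\psi'',$$
where $\psi',\psi''$ are the cotangent lines on the two branches at the node.
The cotangent line at a marked point is nef on the moduli space of stable
pointed curves, and it has positive degree on every complete curve not
contained in the boundary; see \cite{A} and \cite[sect. 4]{K}.

For the next two lemmas, we assume that there are only finitely many
nonconstant holomorphic maps from $\tB^o$ to each neat moduli space of
dimension less than $\dim M$.

Let $\Omega_\partial$ be the set of nonconstant admissible maps into $Y-M$. It
is compact by theorem \ref{thm:gap}. A map $h\in\Omega_\partial$ gives a
family of nodal curves of constant topological type over $\tB^o$, and the
monodromy does not permute its components or nodes. Call a component
\emph{moving} if its moduli, as a pointed curve, are not constant. There is at
least one. Let $\sigma$ be the multicurve of nodes lying on moving components,
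taken from a fixed set of representatives modulo $\Lambda$. Then $h$ has a
canonical lift $\hat h:\tB\to Y_\sigma$. Each moving component is a piece $Z$
of $\sigma$, and gives a nonconstant map $h_Z:\tB^o\to M_Z$. The \emph{type}
of $h$ consists of $\sigma$, the set of moving pieces, and the maps $h_Z$. By
our assumption, there are finitely many types.

\begin{lemma}\label{lemma:type}
The type is locally constant on $\Omega_\partial$, and $h\mapsto\hat h$ is
continuous.
\end{lemma}

\begin{proof}
Let $h_n\to h$. Passing to a subsequence, we may assume that the $h_n$ have
the same type. Since $Y_\sigma$ is compact and embeds locally in $Y$, we may
also assume that the $\hat h_n$ converge to a lift of $h$. On the moving
pieces of $\sigma$, this lift induces the same maps $h_Z$. On every other
piece of $\sigma$, the maps $\hat h_n$ induce families of stable curves with
constant moduli, and hence so does the limit. Therefore $h$ has the same type
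as the $h_n$, and the limit is $\hat h$.
\end{proof}

\begin{lemma}\label{lemma:boundary}
$\Omega_\partial$ is open in $\Omega$.
\end{lemma}

\begin{proof}
For each $\sigma$ and each set of moving pieces which occurs, choose a moving
piece $Z$ and a curve $\alpha$ on its boundary. Let $\psi'$ be the cotangent
line on the side of $Z$, and let $\theta$ be the curvature of a smooth metric
on $\psi'$ over $Y_Z$. The map $h_Z$ has a finite $\Gamma$-orbit, so it
descends to a map $B'\to Y_Z$ from a finite covering of $B$. Since $\psi'$ has
positive degree on $B'$, there is a unique smooth function $v$ of mean zero on
$B'$ for which $h_Z^*\theta+dd^cv$ is a positive constant multiple of $\mu$.
As a function on $\tB$, $v$ depends only on the type of $h$. Let $3c$ be the
least of the finitely many constants obtained in this way.

The bundle $\psi''$ is nef, and admissible maps have uniformly bounded
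derivatives. So $\psi''$ has a smooth metric whose curvature along every
$\hat h$ is at least $-c\mu$. Extend the product metric to $O(-D_\alpha)$ on
$N_\sigma$. Its curvature $\Theta$ satisfies
$$\hat h^*\Theta+dd^cv\ge2c\mu.$$

Let $K\subset\tB$ be a compact set whose interior maps onto $B$, and let $U$
be a small neighborhood of $\Omega_\partial$. Any $f\in\bar U$ is nonconstant,
and is close to some $h\in\Omega_\partial$. So $f|_K$ has a unique lift
$\hat f$ to $N_\sigma$ close to $\hat h$. By Cauchy's estimates,
$\hat f^*\Theta+dd^cv\ge c\mu$ on $K$. By lemma \ref{lemma:type} and
compactness, neither the type nor $\hat f$ depends on the choice of $h$ when
$U$ is small. For the same reason, if $f$ and $\gamma f$ both lie in $\bar U$,
the resulting data on $K$ and $\gamma K$ agree on the overlap.

Suppose that $\Omega_\partial$ is not open, and take $f$ as in lemma
\ref{lemma:touch}. Then $f(\tB^o)\subseteq M$, and the local data patch to give
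$\hat f$ and $v$ on a half space. Let $s$ be the canonical section of
$O(D_\alpha)$. The function $u=\log\|s\circ\hat f\|^2+v$ is bounded above, and
$dd^cu\ge c\mu$ by the Poincar\'e--Lelong formula. By lemma \ref{lemma:half},
$s\circ\hat f$ vanishes on an open set. This is impossible, since
$f(\tB^o)\subseteq M$.
\end{proof}

An $S$-unit of $H$ is an element with no zeros or poles outside the places
above $S$.

\begin{thm}\label{thm:main}
Let $B$ be a compact Riemann surface of genus at least two, and $S$ a finite
subset. The following are equivalent.

(a) $S$ contains no fiber of a nonconstant map from $B$ to an elliptic curve.

(b) For all $g,n$ and every neat $\Lambda$, there are only finitely many
nonconstant holomorphic maps $\tB^o\to\T/\Lambda$.

(c) The equation $u+u'=1$ has only finitely many nonconstant solutions in
$S$-units of $H$.

When they hold, the maps in (b), for a given $\Lambda$, all come from algebraic
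maps on one finite abelian unramified covering of $B$, punctured over $S$.
\end{thm}

\begin{proof}
Assume (a). We prove (b) by induction on $\dim M$, the case of a point being
trivial. By theorem \ref{thm:gap} and lemma \ref{lemma:boundary}, the
nonconstant maps with $f(\tB^o)\subseteq M$ form a compact set. It is finite
by proposition \ref{prop:rigid}. A subgroup of finite index in $\Gamma$ fixes
all its elements. So they descend to holomorphic, and therefore algebraic,
maps from a compact curve to $Y$.

Statement (c) follows from (b) for $(g,n)=(0,4)$, where
$M=\PP^1-\{0,1,\infty\}$.

Finally, suppose that $S$ contains the fiber over $0$ of a nonconstant map
$B\to\C/\Gamma_0$. Lift it to $w:\tB\to\C$. Then $w(\tB^o)$ does not meet
$\Gamma_0$. Let $\wp$ be the Weierstrass function of $\Gamma_0$, and $e_1,e_2$
its values at two distinct half periods. For $k\ge1$, the function
$$u_k=\frac{\wp(w/2k)-e_1}{e_2-e_1}$$
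is invariant under $2k\Gamma$, so it lies in $H$. It takes the values
$0,1,\infty$ only where $w\in k\Gamma_0$. Thus $u_k$ and $1-u_k$ are $S$-units.
The $u_k$ have different poles, so (c) fails.
\end{proof}

\begin{cor}
Suppose that $S$ satisfies $(*)$, and let $g\ge2$ and $m\ge3$. Up to
isomorphism, there are only finitely many nonisotrivial curves of genus $g$
over $H$ which have good reduction outside $S$, and whose Jacobians have all
their $m$-torsion rational over $H$.
\end{cor}

\begin{proof}
Such a curve, together with a symplectic basis of the $m$-torsion, is defined
over a finite subextension of $H$. It therefore gives a nonconstant
holomorphic map from $\tB^o$ to the moduli space of curves with level $m$
structure. This moduli space is fine, so the map determines the curve.
\end{proof}

\appendix\section{Appendix: The distance between holomorphic maps}

Lemma \ref{lemma:dist} is a second variation computation of a familiar kind.
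We include it because both maps are allowed to vary, and because we need the
strict inequality.

\begin{proof}[Proof of lemma \ref{lemma:dist}]
Let $x+iy$ be the coordinate on the disk, and work at a point where $d\neq0$.
Let $T$ be the unit tangent of the geodesic from $f$ to $f'$. Identify the
tangent spaces along it by parallel transport, which commutes with $i$. Put
$v=\partial_xf$, $v'=\partial_xf'$ and $\xi=v'-v$. Let $J_1,J_2$ be the normal
components of the Jacobi fields with boundary values $(v,v')$ and $(iv,iv')$.
A holomorphic map to the K\"ahler manifold $\T\times\T$ is harmonic, so the
second variation formula gives
$$\Delta d=\sum_{j=1}^2\int_0^d\big(|J_j'|^2-K_j|J_j|^2\big),$$
where $K_j<0$ is the sectional curvature of the plane spanned by $T$ and $J_j$.
Apply the Cauchy--Schwarz inequality to the components of the $J_j$ along
$iT$. This gives
$$\sum_j\int_0^d|J_j'|^2\ \ge\
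\frac{\langle\xi,iT\rangle^2+\langle\xi,T\rangle^2}{d}
=\frac{(\partial_yd)^2+(\partial_xd)^2}{d}.$$
Therefore
$$\Delta\log d\ \ge\ \frac1d\sum_j\int_0^d(-K_j)|J_j|^2\ \ge\ 0.$$

On a short geodesic starting in a fixed compact set, we have $-K_j\ge c$. The
fields $J_j$ are also nearly affine there, so the mean of $|J_j|^2$ is at
least $|J_j(0)|^2/5$. Since $|J_1(0)|^2+|J_2(0)|^2\ge|v|^2$, we obtain the
strict inequality. Unless $f=f'$, the zeros of $d$ are isolated and $\log d$
is bounded above near them, so both inequalities extend across these zeros.
\end{proof}

\end{document}
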